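\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\hfill$\Box$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}

\title{The Kolmogorov operator with an absorbing boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove sharp Calder\'on--Zygmund estimates, up to the boundary, for the parabolic problem associated with
\[
\LL=\Delta_y+y\cdot\nabla_x
\]
in $\Omega\times\R^N$, with absorbing boundary conditions. If $\Omega\neq\R^N$ is convex, the $L^p$ estimates hold exactly for $p<8/3$. If $\Omega$ is bounded, connected, real analytic and not convex, they hold exactly for $p<5/2$. In bounded Lipschitz sets they hold for $p<3/2$, and this threshold cannot be raised even for $C^\infty$ boundaries. In each of these ranges we identify the domain of $\LL$.
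\end{abstract}

\section{Introduction}

Let $\Omega\neq\R^N$ be a non-empty open subset of $\R^N$. This paper deals with the degenerate operators
\[
\LL=\Delta_y+y\cdot\nabla_x\quad\text{and}\quad D_t-\LL
\]
in $\Omega\times\R^N$, under the absorbing condition: $u(x,y)=0$ when $x\in\partial\Omega$ and $y$ points out of $\Omega$. Setting $v=-y$ one obtains the kinetic Fokker--Planck equation $D_tu+v\cdot\nabla_xu-\Delta_vu=f$ with no incoming particles.

The operator $\LL$ generates a contraction semigroup in $L^p(\Omega\times\R^N)$, $1<p<\infty$. We say that it has \emph{maximal $L^p$ regularity} (in the kinetic sense, see \cite{NZ}) if, for some $T>0$, the mild solution of $D_tu-\LL u=f$, $u(0)=0$, satisfies
\begin{equation}\label{MR}
\|D^2_yu\|_p+\|D_tu-y\cdot\nabla_xu\|_p\le C\|f\|_p
\end{equation}
on $(0,T)\times\Omega\times\R^N$. We show that the admissible exponents depend on the shape of $\Omega$.
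\begin{itemize}
\item[(a)] If $\Omega$ is convex, \eqref{MR} holds if and only if $p<8/3$. No smoothness or boundedness is needed, and $C$ depends only on $N$ and $p$ (Theorems \ref{convex} and \ref{sharp1}).
\item[(b)] If $\Omega$ is bounded, connected and not convex, with real analytic boundary, \eqref{MR} holds if and only if $p<5/2$ (Theorems \ref{analytic} and \ref{sharp2}).
\item[(c)] If $\Omega$ is bounded and Lipschitz, \eqref{MR} holds for $p<3/2$. For $N\geq2$ there are bounded $C^\infty$ sets where it fails for every $p>3/2$, in particular for $p=2$ (Theorems \ref{lipschitz} and \ref{sharp2}).
\item[(d)] The loss in (b) and (c) is caused by large velocities as soon as the boundary is of class $C^{1,\nu}$, $\nu>1/2$. In such a bounded set the estimate holds for all $p<8/3$ with a polynomial weight in $y$ (Theorem \ref{holder}).
\end{itemize}
In the ranges of (a), (b) and (c) we also prove that the domain of $\LL$ is the intersection of the domains of $\Delta_y$ and $y\cdot\nabla_x$.

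Our starting point is the work of Metafune, Negro and Spina \cite{MNS} on $y^\alpha B-V$, where $B=D_{yy}+\frac cyD_y$ acts on the half-line. They obtain maximal regularity and describe domains in $L^p(\R_+,y^mdy)$, as a step towards $L^p$ estimates for degenerate boundary value problems in several variables \cite{MNS2}. Their Theorem 7.2, with $\alpha=-1$, $c=0$, $V=0$ and $m=p$, gives
\[
\|D_{yy}u\|_p+\|yD_xu\|_p\le C\|yD_xu-D_{yy}u\|_p,\qquad 1<p<\infty,
\]
in the quadrant $x,y>0$, when $u=0$ at $x=0$ and $D_yu=0$ at $y=0$. This is the stationary form of \eqref{MR} for a particle whose velocity is not allowed to change sign. If the condition at $y=0$ is removed, a forward and a backward parabolic problem for $y^{-1}D_{yy}$ become coupled, and the Fourier transform in $x$ used in \cite{MNS,MNS2} is not available. A singularity then appears at the grazing set, where $y$ is tangent to $\partial\Omega$.

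In the whole space \eqref{MR} holds for every $p$, see \cite{Folland,RS} and also \cite{BCM,BCLP,DY}. For specular reflection, $L^p$ estimates were obtained in \cite{DGY} by a mirror extension. For the absorbing condition, the one-dimensional $L^2$ theory goes back to Baouendi and Grisvard \cite{BG} and Pagani \cite{Pagani1,Pagani2}, see also \cite{DMR}. H\"older continuity up to the grazing set is proved in \cite{HJV,Silvestre}. The optimal exponent $1/2$ is due to Kim and Weidner \cite{KW}, and bounds for $\nabla_yu$ are given in \cite{KS}. To our knowledge, \eqref{MR} was not known for the absorbing problem when $p\neq2$, nor in bounded sets of dimension $N\geq 2$. Statement (a) is a kinetic counterpart of the $W^{2,p}$ estimates, $p\le2$, for the Dirichlet Laplacian in convex sets \cite{Adolfsson,Fromm}.

As in the weighted theory of the heat equation \cite{Krylov}, we combine interior estimates with an inequality of Hardy type. The role of the distance from the boundary is played by the size $r(x,y)$ of the largest cone of trajectories issuing from $(x,y)$ and contained in $\Omega$. We bound $D_y^2u$ pointwise in terms of the probability that a particle starting in this cone survives much longer than $r^2$, and then measure the set where this probability is not negligible. In a convex set that measure is of order $r^4$, and the probability is of order $r^{1/2}$ by the classical results on integrated Brownian motion \cite{McKean,Sinai}. This gives the condition $2p<4+p/2$. A concave part of the boundary casts a shadow, whose edge has measure $r^5$ and gives $2p<5$. Many shadows together can fill a set of measure $r^3$.

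We consider only constant coefficients and zero boundary data. The endpoint $p=3/2$ in (c) is left open.

\medskip
Section 2 collects the tools from harmonic analysis and probability. In Section 3 we prove the pointwise bound in an arbitrary open set and derive a criterion for maximal regularity. We verify it for convex sets in Section 4 and for bounded sets in Section 5. Section 6 contains the negative results.

\bigskip
\noindent\textbf{Notation.} We write $z=(x,y)$, $w=(t,x,y)\in\R^{1+2N}$, $x=(x',x_N)$ and $\jy=1+|y|$. Functions are real valued and $1<p<\infty$. The positive constants $c,C$ may change from line to line.

\section{Harmonic analysis and integrated Brownian motion}

The operator $D_t-\LL$ is left invariant for the group law
\[
(t,x,y)\circ(\tilde t,\tilde x,\tilde y)=(t+\tilde t,\;x+\tilde x-\tilde ty,\;y+\tilde y)
\]
and homogeneous of degree $2$ for the dilations $\delta_\rho w=(\rho^2t,\rho^3x,\rho y)$. Put
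\[
\|w\|=\max\{|t|^{1/2},|x|^{1/3},|y|\},\qquad d(w,\tilde w)=\|w^{-1}\circ\tilde w\|,\qquad Q=4N+2 .
\]
Then $d$ is symmetric and satisfies the triangle inequality, both up to multiplicative constants, and the balls $B_R(w)=\{d(w,\cdot)<R\}$ have measure $cR^Q$. We set
\[
M_Rf(w)=\sup_{\rho\geq R}\frac1{|B_\rho|}\int_{B_\rho(w)}|f|,\qquad Mf=\sup_{R>0}M_Rf .
\]
The operator $M$ is bounded in $L^p$, and summation over dyadic shells gives
\begin{equation}\label{tail}
R^{-Q}\int\Big(1+\frac{d(w,\omega)}R\Big)^{-Q-2}|f(\omega)|\,d\omega\le CM_Rf(w).
\end{equation}

Let $b_s$ be the Brownian motion in $\R^N$ with generator $\Delta$ and $b_0=0$, and let $I_s=\int_0^sb_\sigma\,d\sigma$. The diffusion generated by $\LL-D_t$ and starting at $w$ is
\[
W_s=(t-s,X_s,Y_s)=(t-s,\;x+sy+I_s,\;y+b_s)=w\circ(-s,I_s,b_s).
\]
We denote its law by $\PP_w$. The solution operator of $D_t-\LL$ in the whole space is
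\[
G_0f(w)=\E_w\int_0^\infty f(W_s)\,ds=\int\Gamma(\omega^{-1}\circ w)f(\omega)\,d\omega .
\]
Kolmogorov's kernel $\Gamma$ is smooth outside the origin, homogeneous of degree $2-Q$ and zero for $t\le0$. Consequently
\begin{equation}\label{kernel}
|D_y^i\Gamma(w)|\le C\Big(\frac t{\|w\|^2}\Big)^l\|w\|^{2-Q-i},\qquad t>0,\quad i,l\in\{0,1,2\}.
\end{equation}
For $f\in C_c^\infty(\R^{1+2N})$ we define
\[
S^*f(w)=|D_y^2G_0f(w)|+\sup_{R>0}\Big|\int_{\{\tilde t\le t-R^2\}}(D_y^2\Gamma)(\tilde w^{-1}\circ w)f(\tilde w)\,d\tilde w\Big| .
\]

\begin{teo}\label{CZ}
$\|S^*f\|_p\le C(N,p)\|f\|_p$.
\end{teo}
{\sc Proof.} The bound for $D_y^2G_0$ is the whole space estimate of \cite{Folland,RS}, see also \cite{BCM}. The kernel $D_y^2\Gamma$ is smooth outside the origin and homogeneous of degree $-Q$. Hence the maximal operator of its truncations to $\{\|w\|\geq R\}$ is bounded in $L^p$, by Cotlar's inequality \cite[Chapter I, Section 7]{Stein}. By \eqref{kernel}, this truncation and the one to $\{t\geq R^2\}$ differ by at most $CR^2\|w\|^{-Q-2}\one_{\{\|w\|\geq R\}}$, and \eqref{tail} applies. \qed

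The next lemma is a form of Carleson's embedding theorem.

\begin{lem}\label{carleson}
Let $a\geq0$ and $\varrho>0$ be measurable functions on $\R^{1+2N}$ such that $\int_{B_R\cap\{\varrho\le R\}}a\le A|B_R|$ for every ball $B_R$. Then
\[
\int a(w)\,\big(M_{\varrho(w)}f(w)\big)^p\,dw\le C(N,p)\,A\,\|f\|_p^p .
\]
\end{lem}
{\sc Proof.} Let $f\in L^1$ and $\lambda>0$. Every point of $E=\{w:M_{\varrho(w)}f(w)>\lambda\}$ is the centre of a ball of radius at least $\varrho(w)$ on which the mean of $|f|$ exceeds $\lambda$. By Vitali's lemma there is a disjoint subfamily $B_{R_i}(w_i)$ such that each of these balls meets a selected one of at least half its radius. Thus $E$ is covered by the sets $B_{CR_i}(w_i)\cap\{\varrho\le CR_i\}$, and $\int_Ea\le CA\|f\|_1/\lambda$. Marcinkiewicz interpolation with the obvious $L^\infty$ bound concludes the proof. \qed

We recall why exit distributions give smooth solutions.

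\begin{lem}\label{exit}
Let $\sigma$ be the exit time of $W$ from an open set $O\subset\R^{1+2N}$ and let $g$ be a bounded Borel function. Then $h(w)=\E_w[g(W_\sigma);\sigma<\infty]$ is smooth in $O$ and solves $(D_t-\LL)h=0$ there.
\end{lem}
{\sc Proof.} By the Markov property, $|h(w)-\E_wh(W_s)|\le2\|g\|_\infty\PP_w(\sigma\le s)$, which is $o(s)$ as $s\to0$, locally uniformly in $O$. Dividing by $s$ and integrating against a test function we obtain the equation in the sense of distributions. Moreover $h$ is the locally uniform limit of $\eps^{-1}\int_0^\eps\E_wh(W_s)\,ds$. These functions are convolutions of $h$ with integrable kernels, so $h$ is continuous in $O$. It is smooth by hypoellipticity. \qed

The exponent $8/3$ originates in the following theorem, which goes back to McKean \cite{McKean}. In this form it is contained in \cite{Sinai} and in \cite{GJW}.

\begin{teo}\label{persistence}
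If $\nn$ is a unit vector, then $\PP(\nn\cdot I_s\le1+s\text{ for }0\le s\le S)\le CS^{-1/4}$ for every $S>0$.
\end{teo}

We need a version for slightly curved boundaries. For $0\le\eps\le1$ and $\rho,R>0$ consider the event
\[
E_\eps(\rho,R)=\big\{\nn\cdot I_s\le\rho^3+\rho s+\eps(s^{3/2}+|I_s|)\ \text{ for }0\le s\le R^2\big\}.
\]
By scaling, its probability is a function $F_\eps(R/\rho)$, and Theorem \ref{persistence} says that $F_0(R)\le CR^{-1/2}$.

\begin{lem}\label{perturbed}
For every $0<\beta<1/2$ there are $\eps\in(0,1]$ and $C$ such that $F_\eps(R)\le CR^{-\beta}$ for all $R>0$.
\end{lem}
{\sc Proof.} Fix $\theta\in(2\beta,1)$. Let $A\geq1$ and $\mu=\sup_{R\le R_0}R^\beta F_\eps(R)$, where $R_0<\infty$. We write $I_{A^2+s}=I_{A^2}+sb_{A^2}+\tilde I_s$, where $\tilde I$ is a copy of $I$ independent of the past. Since $(A^2+s)^{3/2}\le s^{3/2}+\frac32A^3+\frac34As$, on $E_\eps(1,R)$ we have, for $s\le R^2-A^2$,
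\[
\nn\cdot\tilde I_s\le\rho_A^3+\rho_As+\eps(s^{3/2}+|\tilde I_s|),\qquad\rho_A=2\big(A+|I_{A^2}|^{1/3}+|b_{A^2}|\big).
\]
The law of $\rho_A/A$ does not depend on $A$ and has all moments. Hence, for $2A\le R\le R_0$, H\"older's inequality gives
\[
R^\beta F_\eps(R)\le R^\beta\,\E\Big[\one_{E_\eps(1,A)}F_\eps\Big(\frac R{2\rho_A}\Big)\Big]\le\mu\,\E\big[\one_{E_\eps(1,A)}(2\rho_A)^\beta\big]\le C_1A^\beta F_\eps(A)^\theta\mu,
\]
with $C_1=C_1(N,\beta,\theta)$. Choose $A$ such that $C_1A^\beta F_0(A)^\theta\le1/4$. The events $E_\eps(1,A)$ decrease to $E_0(1,A)$ as $\eps\to0$, so $C_1A^\beta F_\eps(A)^\theta\le1/2$ for some $\eps>0$. Then $\mu\le\max\{(2A)^\beta,\mu/2\}$, that is $\mu\le(2A)^\beta$, for every $R_0$. \qed

\section{The operator $\LL$ in an arbitrary open set}

Let $\zeta=\inf\{s\geq0:X_s\notin\Omega\}$. The absorbing semigroup is
\[
e^{t\LL}f(z)=\E_z[f(X_t,Y_t);\zeta>t].
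\]
It is contractive in $L^p(\Omega\times\R^N)$, because $z\mapsto(X_t,Y_t)$ preserves the Lebesgue measure. For $f\in C_c(\Omega\times\R^N)$ we have $e^{t\LL}f\to f$ pointwise as $t\to0$. Together with contractivity, this gives strong continuity. We call $\LL_p$ the generator.

The mild solution of $D_tu-\LL u=f$, $u(0)=0$, is
\[
u(w)=Gf(w):=\E_w\int_0^\zeta f(W_s)\,ds,
\]
where $f$ is extended by zero. If $f$ is bounded with compact support, the strong Markov property gives
\begin{equation}\label{dynkin}
Gf(w)=G_0f(w)-\E_w[G_0f(W_\zeta);\zeta<\infty].
\end{equation}
By Lemma \ref{exit}, $(D_t-\LL)Gf=f$ in the sense of distributions for $x\in\Omega$. By density the same holds for all mild solutions with $f\in L^p$.

\subsection{A pointwise estimate}

For $z=(x,y)\in\Omega\times\R^N$ we define
\begin{align*}
\tau(z)&=\inf\{s>0:\ x+sy\notin\Omega\}\in(0,\infty],\\
r(z)&=\sup\{\rho>0:\ x+sv\in\Omega\ \text{ whenever }0\le s\le\rho^2,\ |v-y|\le\rho\}.
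\end{align*}
Then $0<r<\infty$ and $r^2\le\tau$. The closed cone corresponding to $\rho=r$ lies in $\overline\Omega$. By maximality it contains a \emph{contact point}
\begin{equation}\label{contact}
x_0=x+s_0v_0\in\partial\Omega,\qquad0<s_0\le r^2,\quad|v_0-y|\le r .
\end{equation}
For $w=(t,z)$ we consider the compact subset of $\R\times\Omega\times\R^N$
\[
\K(w)=\big\{(t-\tilde s,\;x+\tilde sv_1,\;v_2):\ 0\le\tilde s\le r^2/2,\ |v_1-y|\le r/2,\ |v_2-y|\le r/2\big\}
\]
and the survival probabilities
\[
\pi_k(z)=\sup_{\tilde w\in\K(w)}\PP_{\tilde w}\big(\zeta>4^kr(z)^2\big),\qquad k\geq1 .
\]
They do not depend on $t$. They are Borel functions, since $r$ and $(\tilde w,S)\mapsto\PP_{\tilde w}(\zeta>S)$ are lower semicontinuous.

The ball $B_{r/2}(w)$ need not lie over $\Omega$, since $x$ may be arbitrarily close to the boundary when $y$ points inwards. An interior estimate at scale $r$ holds nevertheless.

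\begin{lem}\label{local}
Let $h$ be a smooth solution of $(D_t-\LL)h=0$ near $\K(w)$ and let $r=r(z)$. Then
\[
|h(w)|+r^2|D_y^2h(w)|\le C\sup_{\K(w)}|h| .
\]
If $|h|\le G_0g$ near $\K(w)$, with $g\geq0$, the supremum can be replaced by the mean of $G_0g$ over $B_{r/2}(w)$. The constant depends only on $N$.
\end{lem}
{\sc Proof.} Let $\sigma$ be the exit time from $O=\{\tilde w:\tilde t>t-r^2/2,\ |\tilde y-y|<r/2\}$. Let $\K_\eps$ be the closed Euclidean $\eps$-neighbourhood of $\K(w)$, with $\eps$ small. By Lemma \ref{exit},
\[
\tilde h(\tilde w)=\E_{\tilde w}\big[(h\one_{\K_\eps})(W_\sigma)\big]
\]
is a smooth solution in $O\supset B_{r/2}(w)$. Up to time $\sigma$ we have $|Y_s-y|\le r/2$, hence $X_s=\tilde x+sv$ with $|v-y|\le r/2$. So, if $\tilde w$ is close enough to $w$, the path stays in $\K_\eps$ up to time $\sigma$. It\^o's formula then gives $\tilde h=h$ near $w$.

By hypoellipticity, the closed graph theorem and scaling, $|\tilde h(w)|+r^2|D_y^2\tilde h(w)|$ is at most a constant times the mean of $|\tilde h|$ over $B_{r/2}(w)$. The first claim follows from $|\tilde h|\le\sup_{\K_\eps}|h|$, letting $\eps\to0$. The second follows from $|\tilde h(\tilde w)|\le\E_{\tilde w}G_0g(W_\sigma)\le G_0g(\tilde w)$. \qed

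\begin{prop}\label{pointwise}
Let $0<\theta<1$, $f\in C_c^\infty(\R\times\Omega\times\R^N)$ and $u=Gf$. Then, in $\R\times\Omega\times\R^N$,
\begin{equation}\label{pw}
|D_y^2u|+\frac{|u|}{r^2}\le C(N,\theta)\Big(S^*f+Mf+\sum_{k\geq1}4^k\pi_k^\theta\,M_{2^kr}f\Big).
\end{equation}
\end{prop}
{\sc Proof.} Fix $w=(t,z)$ and $r=r(z)$. We split $f$ into the finite sum of
\[
f_0=f\one_{\{t-\tilde t<8r^2\}},\qquad f_k=f\one_{\{2\cdot4^kr^2\le t-\tilde t<8\cdot4^kr^2\}},\quad k\geq1,
\]
where $\tilde t$ is the time variable of $f$.

By \eqref{dynkin}, $Gf_0=G_0f_0-h$, where $h$ is a smooth solution over $\Omega$ and $|h|\le G_0|f_0|$. By definition $|D_y^2G_0f_0(w)|\le S^*f(w)$. For times less than $9r^2$, \eqref{kernel} bounds $\Gamma$ by $C\min\{\|\cdot\|^{2-Q},r^4\|\cdot\|^{-Q-2}\}$. This is a decreasing function of $\|\cdot\|$ with integral $Cr^2$, so $G_0|f_0|(w)\le Cr^2Mf(w)$. If we evaluate this majorant at $\omega^{-1}\circ\tilde w$ and average over $\tilde w\in B_{r/2}(w)$, we get at most $Cr^{2-Q}(1+d(w,\omega)/r)^{-Q-2}$. Hence, by \eqref{tail}, the mean of $G_0|f_0|$ over $B_{r/2}(w)$ is also at most $Cr^2Mf(w)$. By Lemma \ref{local}, the contribution of $f_0$ is bounded by $C(S^*f+Mf)(w)$.

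Let now $k\geq1$, $R=2^kr$ and $\tilde w\in\K(w)$. Under $\PP_{\tilde w}$ we have $f_k(W_s)=0$ for $s\le R^2$, so that
\[
|Gf_k(\tilde w)|\le\E_{\tilde w}\big[\one_{\{\zeta>R^2\}}\,G_0|f_k|(W_{R^2})\big].
\]
The time between the support of $f_k$ and $W_{R^2}$ lies in $[R^2/2,8R^2]$. For such times $\Gamma\le CR^{2-Q}(1+\|\cdot\|/R)^{-Q-2}$, by \eqref{kernel}. The quasi-triangle inequality and \eqref{tail} give
\[
G_0|f_k|(W_{R^2})\le CR^2\Big(1+\frac{d(w,W_{R^2})}R\Big)^{Q+2}M_Rf(w).
\]
Since $d(w,\tilde w)\le r$, scaling shows that each moment of $d(w,W_{R^2})/R$ is bounded by a constant. By H\"older's inequality,
\[
\sup_{\K(w)}|Gf_k|\le CR^2\pi_k(z)^\theta M_Rf(w).
\]
As $Gf_k$ is a smooth solution near $\K(w)$, Lemma \ref{local} concludes the proof. \qed

\subsection{A criterion for maximal regularity}

For $m\geq0$ we consider the following estimate for mild solutions, with norms taken on $(0,\infty)\times\Omega\times\R^N$:
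\begin{equation}\label{Em}
\Big\|\jy^{-m}\Big(|D_y^2u|+|D_tu-y\cdot\nabla_xu|+\frac{|u|}\tau\Big)\Big\|_p\le C\|f\|_p .
\end{equation}
When $m=0$ it implies \eqref{MR} for every $T\le\infty$. In bounded sets the following lemma allows us to discard long times.

\begin{lem}\label{lifetime}
If $\Omega$ is bounded, then $\pi_k\le C_l\,(4^kr^2\jy)^{-l}$ for every $l>0$.
\end{lem}
{\sc Proof.} Let $D$ be the diameter of $\Omega$. Since $X_1$ is Gaussian with a fixed covariance, $\sup_z\PP_z(X_1\in\Omega)<1$. By the Markov property, $\PP_z(\zeta>S)\le Ce^{-cS}$. If $|y|\geq1$ and $S\geq2D/|y|$, then $\zeta>S$ forces $|I_{2D/|y|}|\geq D$, which has probability at most $Ce^{-c|y|^3}$. These two bounds give $\PP_z(\zeta>S)\le C_l(S\jy)^{-l}$ for all $S$ and $z$. Finally $r^3\le D$, so $\langle v_2\rangle$ is comparable with $\jy$ on $\K(w)$. \qed

\begin{prop}\label{criterion}
Let $0<q<p$ and $\gamma>2p$. Consider the condition
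\begin{equation}\label{C}
\int_{B_R\cap\{x\in\Omega,\ 2^kr\le R\}}\pi_k^q\,dw\le A\,2^{-\gamma k}|B_R|\qquad\text{for all balls $B_R$ and all }k\geq3 .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{C} holds, then \eqref{Em} holds with $m=0$ and $C=C(N,p,q,\gamma,A)$.
\item[(ii)] Let $\Omega$ be bounded, $m\geq0$ and $\delta>0$. If \eqref{C} holds when the integral is restricted to $\{4^kr^2\le\delta\jy^{-1-m}\}$, then \eqref{Em} holds.
\end{itemize}
\end{prop}
{\sc Proof.} By density we may assume $f\in C_c^\infty((0,\infty)\times\Omega\times\R^N)$. Since $r^2\le\tau$ and $D_tu-y\cdot\nabla_xu=f+\Delta_yu$, it is enough to estimate the right-hand side of \eqref{pw}. By Theorem \ref{CZ} only the terms with $k\geq3$ need attention.

(i) Take $\theta=q/p$. Lemma \ref{carleson} with $\varrho=2^kr$ gives
\[
\big\|4^k\pi_k^{q/p}M_{2^kr}f\big\|_p\le C2^{(2-\gamma/p)k}\|f\|_p,
\]
and the series converges.

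(ii) Take $\theta\in(q/p,1)$ and set $\pi_0=1$. Let $k_0=k_0(z)$ be the largest $k\geq0$ such that $4^kr^2\le\delta\jy^{-1-m}$, with $k_0=0$ if there is none. For $k>k_0$ we have $4^kr^2\jy\geq c\,4^{k-k_0}\jy^{-m}$. Hence, by Lemma \ref{lifetime},
\[
\pi_k^\theta\le\pi_{k_0}^{q/p}\,\pi_k^{\theta-q/p}\le C\pi_{k_0}^{q/p}\min\big\{1,(4^{k_0-k}\jy^m)^2\big\}.
\]
Since $M_Rf$ decreases with $R$, it follows that
\[
\sum_{k\geq1}4^k\pi_k^\theta M_{2^kr}f\le C\jy^m\sum_{k=0}^{k_0}4^k\pi_k^{q/p}M_{2^kr}f .
\]
The terms with $k\le2$ in the last sum are bounded by $CMf$, and the others are treated as in (i). \qed

We now introduce the space
\[
W^p(\Omega)=\big\{u\in L^p(\Omega\times\R^N):\ D_y^2u,\ y\cdot\nabla_xu,\ u/\tau\in L^p(\Omega\times\R^N)\big\}.
\]
The requirement $u/\tau\in L^p$ expresses the absorbing condition. Indeed, for almost every line, $s\mapsto u(x+sy,y)$ belongs to $W^{1,p}$ on each component of $\{s:x+sy\in\Omega\}$. There $\tau$ is the distance from the right endpoint, so $u$ tends to $0$ at that endpoint. This is automatic if the endpoint is $+\infty$.

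\begin{prop}\label{domain}
If \eqref{Em} holds with $m=0$, then $D(\LL_p)=W^p(\Omega)$ and
\begin{equation}\label{elliptic}
\|D_y^2u\|_p+\|y\cdot\nabla_xu\|_p+\|u/\tau\|_p\le C\|\LL u\|_p,\qquad u\in W^p(\Omega).
\end{equation}
\end{prop}
{\sc Proof.} Let $u\in D(\LL_p)$ and $0\neq\chi\in C_c^\infty(0,\infty)$. Then $\chi(\eps t)u$ is the mild solution with datum $\eps\chi'(\eps t)u-\chi(\eps t)\LL_pu$. Hence $\LL_pu=\LL u$ in the sense of distributions. Applying \eqref{Em} and letting $\eps\to0$ we get $u\in W^p(\Omega)$ and \eqref{elliptic}.

For the opposite inclusion it suffices to show that $1-\LL$ is injective on $W^p(\Omega)$. Let $u=\LL u$, multiply by $u|u|^{p-2}$ and integrate. The term containing $\Delta_y$ is non-positive, since $\Delta$ is dissipative on $W^{2,p}(\R^N)$. The term $\frac1p\int y\cdot\nabla_x|u|^p$ is non-positive too, as one sees by integrating along lines and using that $u$ vanishes at the right endpoints. Thus $u=0$. \qed

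\section{The operator $\LL$ in convex sets}

In this section $\Omega$ is convex and no constant depends on it. For each $z$ we choose a contact point as in \eqref{contact} and a unit vector $\nn$ such that $\Omega\subset\{\xi:(\xi-x_0)\cdot\nn<0\}$. Since $x\in\Omega$ and $x+r^2v_0\in\overline\Omega$, convexity forces $s_0=r^2$. We put
\[
\Lambda=\Lambda(z)=\frac{v_0\cdot\nn}r,\qquad\text{so that}\qquad(x_0-x)\cdot\nn=\Lambda r^3>0 .
\]
Large values of $\Lambda$ correspond to a transversal impact and bounded values to a grazing one.

\begin{lem}\label{convexsurv}
If $0<\beta<1/2$ and $k\geq1$, then $\pi_k\le C2^{-\beta k}e^{-c\Lambda^2}$.
\end{lem}
{\sc Proof.} Starting from a point of $\K(w)$ we have $X_s=x+\tilde sv_1+sv_2+I_s$, with $v_i\cdot\nn\geq(\Lambda-2)r$. Thus, for $s<\zeta$,
\[
\nn\cdot I_s<\Lambda r^3-(\tilde s+s)(\Lambda-2)r .
\]
The right-hand side is at most $(\Lambda+1)r^3+2rs$. Theorem \ref{persistence} and scaling give $\pi_k\le C(\Lambda+2)^{1/2}2^{-k/2}$. If $\Lambda\geq8$ and $s=2r^2$, the right-hand side is at most $-\Lambda r^3/2$. Since $\nn\cdot I_{2r^2}$ is a centred Gaussian variable of variance $cr^6$, we also have $\pi_k\le Ce^{-c\Lambda^2}$. The geometric mean of the two bounds, with weights $2\beta$ and $1-2\beta$, gives the claim. \qed

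\begin{lem}\label{convexvol}
Let $\rho>0$ and $\lambda\geq1$. The points of a ball $B_R$ at which $\rho<r\le2\rho$ and $\Lambda\le\lambda$ lie in a set of measure at most $C\lambda^2(\rho/R)^4|B_R|$.
\end{lem}
{\sc Proof.} At such a point both $x$ and $x+\rho^2y$ belong to $\Omega$. Since $y\cdot\nn\geq-r$, their distance from the supporting hyperplane is at most $\Lambda r^3+\rho^2r\le10\lambda\rho^3$. One of the $2N$ vectors $e=\pm e_i$ satisfies $e\cdot\nn\geq N^{-1/2}$. For this vector, $x$ and $x+\rho^2y$ belong to
\[
\Omega_e=\{\xi\in\Omega:\ \xi+10\sqrt N\lambda\rho^3e\notin\Omega\}.
\]
By convexity, $\Omega_e$ meets every line parallel to $e$ in an interval of length at most $C\lambda\rho^3$. Fix $t$ and the components of $x$ and $y$ orthogonal to $e$. Then $(x\cdot e,y\cdot e)$ is confined to a parallelogram of area at most $C\lambda^2\rho^4$. The fixed variables range over a set of measure at most $CR^{Q-4}$. \qed

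\begin{teo}\label{convex}
Let $\Omega$ be convex and $1<p<8/3$. Then $\LL$ has maximal $L^p$ regularity and $D(\LL_p)=W^p(\Omega)$. Estimates \eqref{Em}, with $m=0$, and \eqref{elliptic} hold with constants depending only on $N$ and $p$.
\end{teo}
{\sc Proof.} Since $2p<4+p/2$, there are $\beta<1/2$ and $q<p$ such that $\gamma:=4+\beta q>2p$. We split the integral in \eqref{C} according to the conditions $\lambda-1<\Lambda\le\lambda$ and $\rho<r\le2\rho$, where $\lambda=1,2,\dots$ and $\rho=2^{-i}R$, $i>k$. By Lemmas \ref{convexsurv} and \ref{convexvol} it is at most
\[
C2^{-\beta qk}\sum_{\lambda\geq1}\lambda^2e^{-c\lambda^2}\sum_{i>k}2^{-4i}\,|B_R|\le C2^{-\gamma k}|B_R| .
\]
Propositions \ref{criterion} (i) and \ref{domain} apply. \qed

\section{The operator $\LL$ in bounded sets}

Here $\Omega$ is a bounded Lipschitz set and the constants may depend on it. We assume $N\geq2$, since otherwise $\Omega$ is a finite union of intervals and Theorem \ref{convex} applies to each of them.

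\subsection{Lipschitz boundaries}

We cover $\partial\Omega$ by finitely many Euclidean balls with the following property. After a rigid motion the ball is $\{|x|<d_0\}$, and in $\{|x|<3d_0\}$ the set $\Omega$ coincides with $\{x_N<g(x')\}$, where $g(0)=0$ and $g$ is $L$-Lipschitz on $\{|x'|\le3d_0\}$. We fix $0<\delta\le1$ such that $\delta\le d_0/3$ for each ball.

To apply Proposition \ref{criterion} (ii), we fix $k\geq3$, a ball $B_R$, one of the charts and a number $\rho=2^{-i}R$ with $i>k$. We consider the points $w\in B_R$ such that
\begin{equation}\label{regime}
\rho<r\le2\rho,\qquad4^kr^2\le\delta\jy^{-1-m},\qquad|x_0|<d_0,
\end{equation}
where $x_0$ is a contact point. For these points $|x+sy|<2d_0$ when $0\le s\le4^k\rho^2$. On this interval we define the gap between the boundary and the free trajectory,
\[
\phi(s)=g(x'+sy')-x_N-sy_N .
\]
Then $|\phi|\le3(1+L)d_0$ and
\begin{equation}\label{inside}
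|\xi|\le d_0,\quad x+sy+\xi\in\Omega\qquad\Longrightarrow\qquad\xi_N<\phi(s)+L|\xi| .
\end{equation}
By the definition of $r$ and by \eqref{contact},
\begin{equation}\label{gap}
\phi>0\ \text{ on }[0,r^2),\qquad\phi(s_0)\le(1+L)rs_0 .
\end{equation}
Let $\lambda$ be the least positive integer such that $\phi\geq-\lambda\rho^3$ on $[0,16\rho^2]$. Then
\begin{equation}\label{minphi}
\Big|\min_{[0,16\rho^2]}\phi\Big|\le C\lambda\rho^3 .
\end{equation}
Finally, a path starting from a point of $\K(w)$ has the form
\begin{equation}\label{path}
X_s=x+(\tilde s+s)y+\xi(s),\qquad|\xi(s)-I_s|\le(\tilde s+s)\rho,\qquad\tilde s\le r^2/2\le2\rho^2 .
\end{equation}

\begin{lem}\label{gauss}
At the points \eqref{regime} one has $\pi_k\le Ce^{-c\lambda^2}$.
\end{lem}
{\sc Proof.} We may assume $\lambda\geq2$. By \eqref{gap} there is $s_*\in[r^2,16\rho^2]$ such that $\phi(s_*)<-(\lambda-1)\rho^3$. Put $s=s_*-\tilde s\in(0,16\rho^2]$. If $X_s\in\Omega$, then either $|\xi(s)|>d_0$ or \eqref{inside} applies. In both cases $3(1+L)|\xi(s)|\geq|\phi(s_*)|$. Hence $|I_s|\geq(c(\lambda-1)-16)\rho^3$, which has probability at most $Ce^{-c\lambda^2}$. \qed

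To compute measures, let $(\bar t,\bar x,\bar y)$ be the centre of $B_R$ and use the coordinates
\[
\sigma=\bar t-t,\qquad a=x-\sigma y,\qquad y .
\]
They preserve the Lebesgue measure, and on $B_R$ we have $|\sigma|<R^2$, $|a-\bar x|<2R^3$, $|y-\bar y|<R$. We shall always fix $a'$ and $y'$, which range over a set of measure $CR^{Q-6}$, and estimate the measure in the three variables $(\sigma,a_N,y_N)$. Put $\psi(\sigma)=g(a'+\sigma y')$, on the interval where this is defined. Then
\[
\phi(s)=\psi(\sigma+s)-a_N-(\sigma+s)y_N .
\]
By \eqref{minphi}, for a given value of $\lambda$,
\begin{equation}\label{aN}
\text{if $\sigma$ and $y_N$ are fixed, $a_N$ lies in an interval of length }C\lambda\rho^3 .
\end{equation}

\begin{teo}\label{lipschitz}
Let $\Omega$ be a bounded Lipschitz set and $1<p<3/2$. Then \eqref{Em} holds with $m=0$ and $D(\LL_p)=W^p(\Omega)$.
\end{teo}
{\sc Proof.} By \eqref{aN}, the points \eqref{regime} with a given $\lambda$ have measure at most $C\lambda(\rho/R)^3|B_R|$. We use Lemma \ref{gauss} and sum over $\lambda$, $\rho$ and the charts. This gives the hypothesis of Proposition \ref{criterion} (ii) with $m=0$, $q=1$ and $\gamma=3>2p$. The domain is given by Proposition \ref{domain}. \qed

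\subsection{Smooth boundaries}

Let now $\partial\Omega$ be of class $C^1$. Given $0<\beta<1/2$, we choose $\beta_1\in(\beta,1/2)$ and the number $\eps$ that Lemma \ref{perturbed} associates with $\beta_1$. We take the charts so small that $L=\eps/2$.

For a point satisfying \eqref{regime}, let $j$ be the least integer in $[2,k]$ such that
\begin{equation}\label{stop}
\operatorname*{osc}_{[0,4^j\rho^2]}\phi'>L\,2^j\rho,
\end{equation}
and let $j=k+1$ if there is none. Thus $2^j\rho$ is the first scale at which the boundary is no longer flat along the trajectory. Once $a'$ and $y'$ are fixed, $j$ depends only on $\sigma$.

\begin{lem}\label{flat}
At the points \eqref{regime} the following properties hold.
\begin{itemize}
\item[(i)] There is $s_1\in[0,16\rho^2]$ such that $|\phi'(s_1)|=|\psi'(\sigma+s_1)-y_N|\le4\lambda\rho$.
\item[(ii)] $\pi_k\le C2^{-\beta j}e^{-c\lambda^2}$.
\end{itemize}
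\end{lem}
{\sc Proof.} (i) By \eqref{gap}, the mean of $\phi'$ on $[0,s_0]$ is at most $4\rho$, and $\phi(s_0)\le16\rho^3$. The mean of $\phi'$ on $[s_0,16\rho^2]$ is then at least $-(\lambda+16)\rho/12\geq-4\lambda\rho$. The claim follows from the continuity of $\phi'$.

(ii) By Lemma \ref{gauss} we may assume $j\geq3$. From (i) and the minimality of $j$ we get $|\phi'(s)|\le8\lambda\rho+2L\sqrt s$ for $s\le4^{j-1}\rho^2$. Integrating from $s_0$,
\[
\phi(\tilde s+s)\le C\lambda(\rho^3+\rho s)+\eps s^{3/2},\qquad0\le s\le4^{j-2}\rho^2 .
\]
Put $R_1^2=4^{j-2}\rho^2/j$, so that $R_1^2\le\min\{1/j,4^kr^2\}$. Suppose that $\zeta>4^kr^2$ and that $|I_s|\le d_0/2$ for $s\le R_1^2$. Then $|\xi(s)|\le d_0$ for these $s$, and \eqref{inside}, \eqref{path} show that the event $E_\eps(C\lambda\rho,R_1)$ occurs, with $\nn=e_N$. By Lemma \ref{perturbed},
\[
\pi_k\le C\big(\lambda\sqrt j\,2^{-j}\big)^{\beta_1}+\PP\Big(\sup_{s\le1/j}|I_s|>\frac{d_0}2\Big)\le C\big(\lambda\sqrt j\,2^{-j}\big)^{\beta_1}+Ce^{-cj^3}.
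\]
Since $\beta<\beta_1$, a geometric mean of this bound and that of Lemma \ref{gauss} gives (ii). \qed

If $j\geq3$, the oscillation of $\psi'$ on $[\sigma,\sigma+16\rho^2]$ is at most $4\rho$. For fixed $\sigma$, Lemma \ref{flat} (i) then confines $y_N$ to an interval of length $12\lambda\rho$. In view of \eqref{aN},
\begin{equation}\label{volflat}
\text{the points with given $\lambda$ and $j=k+1$ have measure at most }C\lambda^2(\rho/R)^4|B_R| .
\end{equation}

\begin{teo}\label{holder}
Let $\Omega$ be bounded and of class $C^{1,\nu}$, $1/2<\nu\le1$, and let $1<p<8/3$. Then \eqref{Em} holds with $m=3/(2\nu-1)$.
\end{teo}
{\sc Proof.} Choose $\beta<1/2$ and $q<p$ such that $\gamma:=4+\beta q>2p$. Since $(1+m)(\nu-\frac12)=1+\nu$, for $S\le4^k\rho^2\le\delta\jy^{-1-m}$ we have
\[
\operatorname*{osc}_{[0,S]}\phi'\le C|y|^{1+\nu}S^\nu\le C\delta^{\nu-1/2}S^{1/2}.
\]
If $\delta$ is small enough, it follows that $j=k+1$ at all the points \eqref{regime}. We use Lemma \ref{flat} (ii) and \eqref{volflat}, and sum over $\lambda$, $\rho$ and the charts. This gives the hypothesis of Proposition \ref{criterion} (ii). \qed

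\begin{teo}\label{analytic}
Let $\Omega$ be bounded with real analytic boundary and let $1<p<5/2$. Then \eqref{Em} holds with $m=0$ and $D(\LL_p)=W^p(\Omega)$.
\end{teo}
{\sc Proof.} Choose $\beta<1/2$ and $q<p$ such that $4+\beta q>2p$. We may assume that each $g$ is analytic near $\{|x'|\le3d_0\}$. By Gabrielov's theorem, the fibres of a compact semianalytic set under a linear projection have a uniformly bounded number of connected components, see \cite[Theorem 3.14]{BM}. We apply it to
\[
\big\{(\xi,e,s):\ |\xi|\le3d_0,\ |e|=1,\ |\xi+se|\le3d_0,\ D^2g(\xi+se)e\cdot e=0\big\}
\]
and to the projection onto $(\xi,e)$. It follows that the domain of $\psi'$ splits into at most $n_0$ intervals of monotonicity, with $n_0$ independent of $a'$ and $y'$.

Fix $\lambda$ and $2\le j\le k$. Let $\Theta$ be the function $\psi'$ truncated at the levels $\bar y_N\pm6\lambda R$. Its total variation is at most $12n_0\lambda R$. If $\mu(\sigma)$ denotes its variation on $[\sigma,\sigma+4^j\rho^2]$, then
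\begin{equation}\label{variation}
\int\mu(\sigma)\,d\sigma\le C\lambda\,4^j\rho^2R .
\end{equation}
Consider a point \eqref{regime} with these values of $\lambda$ and $j$. By Lemma \ref{flat} (i), $|\psi'(\sigma+s_1)-\bar y_N|\le5\lambda R$. So the truncation does not affect the values within distance $R$ of $\psi'(\sigma+s_1)$. Since $L2^j\rho\le R$, \eqref{stop} yields
\[
\mu(\sigma)\geq L\,2^j\rho .
\]
For fixed $\sigma$, the variable $y_N$ lies in an interval of length $12\lambda\rho$ if $j\geq3$, and of length $8\lambda\rho+\mu(\sigma)$ if $j=2$. In both cases the length is at most $C\lambda2^{-j}\mu(\sigma)$. By \eqref{aN} and \eqref{variation}, the points under consideration have measure at most
\[
C\lambda^32^j(\rho/R)^5|B_R| .
\]
We combine this bound with \eqref{volflat} and Lemma \ref{flat} (ii), and sum over $\lambda$, $j$, $\rho$ and the charts. The restricted integral in \eqref{C} is at most
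\[
C\Big(2^{-(4+\beta q)k}+2^{-5k}\sum_{j=2}^k2^{(1-\beta q)j}\Big)|B_R|\le Ck\,2^{-k\min\{5,\,4+\beta q\}}|B_R| .
\]
Since $\min\{5,4+\beta q\}>2p$, Propositions \ref{criterion} (ii) and \ref{domain} apply. \qed

\section{Optimality of the exponents}

The negative results are obtained by blow-up. Suppose that \eqref{MR} holds with constant $C_0$ on a time interval, which we translate to $(-T/2,T/2)$. Let $0\in\partial\Omega$ and $y_\rho\in\R^N$, and let $f$ be bounded with compact support in $\R^{1+2N}$. We change variables through $w\mapsto(0,0,y_\rho)\circ\delta_\rho w$. Then $\R\times\Omega$ is replaced by
\[
O_\rho=\{(t,x):\ \rho^3x-\rho^2ty_\rho\in\Omega\}.
\]
Let $\zeta_\rho$ be the exit time of $(t-s,X_s)$ from $O_\rho$. For small $\rho$, the invariance of $D_t-\LL$ gives
\begin{equation}\label{blow}
u_\rho(w):=\E_w\int_0^{\zeta_\rho}f(W_s)\,ds,\qquad\|D_y^2u_\rho\|_p+\|D_tu_\rho-y\cdot\nabla_xu_\rho\|_p\le C_0\|f\|_p,
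\end{equation}
the norms on the left being taken over $(t,x)\in O_\rho$, $|t|<T/(2\rho^2)$. The functions $u_\rho$ are uniformly bounded. Hence the estimate passes to their pointwise limit on any open set whose compact subsets eventually lie in $O_\rho\times\R^N$.

\subsection{The exponent $8/3$}

We use the classical self-similar solution of $D_{yy}h+yD_xh=0$ in $\{x>0\}\subset\R^2$, see \cite{GJW,HJV,KW}. With $s=y^3/(9x)$ and Tricomi's function $U$, it is
\[
h(x,y)=\begin{cases}x^{1/6}\,U(-\frac16,\frac23,s),&y\geq0,\\[1ex]\frac16\,x^{1/6}e^s\,U(\frac56,\frac23,-s),&y<0.\end{cases}
\]
Indeed, for $x^{1/6}F(s)$ the equation becomes Kummer's equation $sF''+(\frac23-s)F'+\frac16F=0$. By the connection formula for $U$, the two expressions agree at $y=0$ together with their first derivatives. The asymptotics of $U$ and $U'$ show that $h$ is continuous up to $x=0$, that $h(0,y)=0$ for $y\le0$, and that $|D_yh|\le C|y|^{-1/2}$. We refer to \cite[Chapter 13]{AS} for these properties of $U$.

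The function $D_{yy}h$ is not identically zero and is homogeneous of degree $-3/2$ under $(x,y)\mapsto(\rho^3x,\rho y)$. Its $p$-th power is therefore not integrable near the origin when $3p/2\geq4$.

\begin{teo}\label{sharp1}
Let $\Omega$ be convex, or let $\partial\Omega$ be of class $C^1$ near one of its points. If $p\geq8/3$, then $\LL$ does not have maximal $L^p$ regularity, \eqref{Em} fails for every $m$, and $D(\LL_p)\neq W^p(\Omega)$.
\end{teo}
{\sc Proof.} After a rigid motion, $H=\{x_N>0\}$ is tangent to $\Omega$ at $0$. By this we mean that, as $\rho\to0$, the sets $\rho^{-3}\Omega$ eventually contain any compact subset of $H$ and miss any compact subset of $\{x_N<0\}$. In the convex case it suffices to take a boundary point touched by an interior ball.

Take $y_\rho=0$ and let $\zeta_H$ be the exit time of $X$ from $H$. At that time $Y\cdot e_N\le0$, and almost surely $X$ enters $\{x_N<0\}$ immediately afterwards. If $Y\cdot e_N=0$, this follows from symmetry and Blumenthal's zero-one law. Hence $\zeta_\rho\to\zeta_H$ almost surely, for every starting point over $H$.

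Let $\chi=\chi_1(t,x,y')\chi_2(y_N)$, where $\chi_1,\chi_2$ are smooth, compactly supported and equal to $1$ near the origin. Put $u=\chi\,h(x_N,y_N)$ and $f=(D_t-\LL)u$ for $x_N>0$, and $f=0$ elsewhere. Since $\chi_2'$ vanishes near $0$, the function $f$ is bounded. By It\^o's formula and the boundary values of $h$, we have $u=\E_w\int_0^{\zeta_H}f(W_s)\,ds=\lim u_\rho$. Then \eqref{blow} gives $D_y^2u\in L^p$, which is false.

The weight in \eqref{Em} becomes $\langle\rho y\rangle^{-m}$ and tends to $1$ locally uniformly, so the same argument applies to \eqref{Em}. Finally, if $D(\LL_p)=W^p(\Omega)$, the closed graph theorem bounds $D_y^2(\rho^{-2}-\LL_p)^{-1}$ uniformly for $\rho\le1$. We reach the same contradiction by taking $\chi$ independent of $t$, $f=(1-\LL)u$ and $u_\rho=\E_z\int_0^{\zeta_\rho}e^{-s}f(X_s,Y_s)\,ds$. \qed

\subsection{The exponents $5/2$ and $3/2$}

We now let $y_\rho$ tend to infinity. For a very fast particle, a concave part of the boundary acts as a screen placed across its path for a single instant.

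\begin{lem}\label{screens}
Let $N\geq2$, $\ell>0$, $n\geq1$ and $t_i=i/n$ for $0\le i<n$. Suppose that the segment $\{s\ell e_1:|s|\le3\}$ lies in $\Omega$, except for the points $-t_i\ell e_1$. Suppose also that near each of these points $\Omega=\{x_N<g(x')\}$, where $g$ is of class $C^2$ and satisfies $g=0$, $\nabla g=0$, $D_{11}g>0$ at that point. If \eqref{MR} holds with constant $C_0$, then
\[
C_0^p\geq c(N,p)\;n\int_0^{1/n}s^{3/2-p}\,ds .
\]
\end{lem}
{\sc Proof.} Take $y_\rho=\ell\rho^{-2}e_1$, so that $O_\rho=\{(t,x):-t\ell e_1+\rho^3x\in\Omega\}$. Since $D_{11}g>0$, Taylor's formula gives $g(x')\geq-C\sum_{1<l<N}x_l^2$ near each point of tangency. Hence every compact subset of
\[
\{|t|<3\}\setminus\bigcup_i\{t=t_i,\ x_N\geq0\}
\]
lies in $O_\rho$ for small $\rho$. On the other hand, if $x_N>0$ then $(t_i,x)\notin O_\rho$ for small $\rho$, because there $g=O(\rho^6)$.

Let $f$ be the indicator function of $[-2,-1]\times B^*$, where the ball $B^*\subset\R^{2N}$ is chosen below. For $s>0$ we have $X_s\cdot e_N\neq0$ almost surely. So, in the slabs $t_i<t<t_i+1/n$, the functions $u_\rho$ converge pointwise to
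\[
u(w)=\E_w\Big[\int_0^\infty f(W_s)\,ds\ ;\ X_{t-t_l}\cdot e_N<0\text{ for all }t_l<t\Big].
\]
By the Markov property and Lemma \ref{exit}, $u$ is smooth in each slab. In the $i$-th slab put
\[
u_i(s,a,y)=u(t_i+s,\;a-sy,\;y),\qquad0<s<1/n .
\]
Then $D_su_i=D_tu-y\cdot\nabla_xu$, and \eqref{blow} gives $\sum_i\|D_su_i\|_p^p\le C_0^p\|f\|_p^p$.

The path starting from $(t_i+s,a-sy,y)$ meets the time $t_i$ at the position $a+I_s$. Thus, if $a_N>0$, then $u_i\to0$ as $s\to0$, and Hardy's inequality gives
\[
\int_0^{1/n}|u_i/s|^p\,ds\le C\int_0^{1/n}|D_su_i|^p\,ds .
\]
If $0<a_N<s^{3/2}$, then $\PP((a+I_s)\cdot e_N<0)\geq\PP(I_1\cdot e_N<-1)=:2c_0$. Choose $A$ such that $\PP(\sup_{[0,3]}|b|>A)\le c_0$, and let $|a'|<1$ and $|y+(A+1)e_N|<1$. With probability at least $c_0$ the path passes the screen at $t_i$ and satisfies $\sup_{[0,3]}|b|\le A$. In that case $X\cdot e_N$ is decreasing, so the path passes all the other screens. Moreover $(X,Y)$ stays up to time $3$ in a ball $B^*$ depending only on $N$. Hence $u_i\geq c_0$ for these values of $(s,a,y)$. It remains to integrate Hardy's inequality in $a$ and $y$ and to sum over $i$. \qed

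\begin{teo}\label{sharp2}
Let $N\geq2$.
\begin{itemize}
\item[(i)] If $\Omega$ is bounded, connected, of class $C^2$ and not convex, then $\LL$ does not have maximal $L^p$ regularity for any $p\geq5/2$.
\item[(ii)] There is a bounded connected set of class $C^\infty$ in which $\LL$ does not have maximal $L^p$ regularity for any $p>3/2$.
\end{itemize}
\end{teo}
{\sc Proof.} (i) A connected $C^2$ set whose principal curvatures are all non-negative is convex. Hence $\partial\Omega$ has a negative principal curvature at some point. After a rigid motion, Lemma \ref{screens} applies with $n=1$ and $\ell$ small, and its integral diverges for $p\geq5/2$.

(ii) Take disjoint intervals $J_n=[c_n-4\ell_n,c_n+4\ell_n]\subset(0,1/2)$. Let $0\le g_n\le1$ be smooth and supported in $J_n$, with $g_n=1$ exactly at the points $c_n-i\ell_n/n$, $0\le i<n$, and $g_n''<0$ there. If $\eps_n\in(0,1/2)$ tends to zero fast enough, then $g=-\sum_n\eps_ng_n$ is smooth. Let $\Omega$ be a bounded connected smooth set which coincides with $\{x_N<g(x_1)\}$ in $(-1,1)^N$. For every $n$, Lemma \ref{screens} applies with $\ell=\ell_n$ and the origin at $c_ne_1-\eps_ne_N$. It gives $C_0^p\geq cn^{p-3/2}$ for all $n$, which is impossible if $p>3/2$. \qed

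Theorems \ref{convex}, \ref{analytic}, \ref{sharp1} and \ref{sharp2} give a complete answer for analytic boundaries.

\begin{cor}
Let $\Omega$ be bounded and connected, with real analytic boundary. Then $\LL$ has maximal $L^p$ regularity if and only if either $p<5/2$, or $p<8/3$ and $\Omega$ is convex.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz, I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{Adolfsson} V. Adolfsson, $L^p$-integrability of the second order derivatives of Green potentials in convex domains, \emph{Pacific J. Math.} 159 (1993), 201--225.

\bibitem{BG} M. S. Baouendi, P. Grisvard, Sur une \'equation d'\'evolution changeant de type, \emph{J. Funct. Anal.} 2 (1968), 352--367.

\bibitem{BM} E. Bierstone, P. D. Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. IH\'ES} 67 (1988), 5--42.

\bibitem{BCM} M. Bramanti, M. C. Cerutti, M. Manfredini, $L^p$ estimates for some ultraparabolic operators with discontinuous coefficients, \emph{J. Math. Anal. Appl.} 200 (1996), 332--354.

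\bibitem{BCLP} M. Bramanti, G. Cupini, E. Lanconelli, E. Priola, Global $L^p$ estimates for degenerate Ornstein--Uhlenbeck operators, \emph{Math. Z.} 266 (2010), 789--816.

\bibitem{DMR} A.-L. Dalibard, F. Marbach, J. Rax, Linear and nonlinear parabolic forward-backward problems, arXiv:2203.11067.

\bibitem{DGY} H. Dong, Y. Guo, T. Yastrzhembskiy, Kinetic Fokker--Planck and Landau equations with specular reflection boundary condition, \emph{Kinet. Relat. Models} 15 (2022), 467--516.

\bibitem{DY} H. Dong, T. Yastrzhembskiy, Global $L_p$ estimates for kinetic Kolmogorov--Fokker--Planck equations in nondivergence form, \emph{Arch. Ration. Mech. Anal.} 245 (2022), 501--564.

\bibitem{Folland} G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, \emph{Ark. Mat.} 13 (1975), 161--207.

\bibitem{Fromm} S. J. Fromm, Potential space estimates for Green potentials in convex domains, \emph{Proc. Amer. Math. Soc.} 119 (1993), 225--233.

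\bibitem{GJW} P. Groeneboom, G. Jongbloed, J. A. Wellner, Integrated Brownian motion, conditioned to be positive, \emph{Ann. Probab.} 27 (1999), 1283--1303.

\bibitem{HJV} H. J. Hwang, J. Jang, J. J. L. Vel\'azquez, The Fokker--Planck equation with absorbing boundary conditions, \emph{Arch. Ration. Mech. Anal.} 214 (2014), 183--233.

\bibitem{KS} C. Kim, J. Seo, Boundary-driven nonequilibrium for the Coulomb Landau equation, arXiv:2610.30111.

\bibitem{KW} K. Kim, M. Weidner, Sharp regularity near the grazing set for kinetic Fokker--Planck equations, arXiv:2603.04121.

\bibitem{Krylov} N. V. Krylov, Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space, \emph{Comm. Partial Differential Equations} 24 (1999), 1611--1653.

\bibitem{McKean} H. P. McKean, A winding problem for a resonator driven by a white noise, \emph{J. Math. Kyoto Univ.} 2 (1963), 227--235.

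\bibitem{MNS} G. Metafune, L. Negro, C. Spina, Degenerate operators on the half-line, \emph{J. Evol. Equ.} 22 (2022), article 60.

\bibitem{MNS2} G. Metafune, L. Negro, C. Spina, A unified approach to degenerate problems in the half-space, \emph{J. Differential Equations} 351 (2023), 63--99.

\bibitem{NZ} L. Niebel, R. Zacher, Kinetic maximal $L^p$-regularity with temporal weights and application to quasilinear kinetic diffusion equations, \emph{J. Differential Equations} 307 (2022), 29--82.

\bibitem{Pagani1} C. D. Pagani, On the parabolic equation $\mathrm{sgn}(x)|x|^pu_y-u_{xx}=0$ and a related one, \emph{Ann. Mat. Pura Appl.} 99 (1974), 333--399.

\bibitem{Pagani2} C. D. Pagani, On an initial-boundary value problem for the equation $w_t=w_{xx}-xw_y$, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 2 (1975), 219--263.

\bibitem{RS} L. P. Rothschild, E. M. Stein, Hypoelliptic differential operators and nilpotent groups, \emph{Acta Math.} 137 (1976), 247--320.

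\bibitem{Silvestre} L. Silvestre, H\"older estimates for kinetic Fokker--Planck equations up to the boundary, \emph{Ars Inven. Anal.} (2022).

\bibitem{Sinai} Ya. G. Sinai, Distribution of some functionals of the integral of a random walk, \emph{Theoret. and Math. Phys.} 90 (1992), 219--241.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
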